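\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Gap opening in antidot lattices]{A short proof of gap opening in graphene antidot lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbaroux, Cornean and Stockmeyer showed that a periodic mass term opens a gap in the spectrum of the two-dimensional Dirac operator. We derive both of their gap estimates from one identity for Bloch eigenfunctions and one elementary inequality for Fourier series. The argument gives explicit constants and a smaller error term in the main estimate.
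\end{abstract}

\maketitle

\section{Introduction}

Electrons of low energy in graphene are described by a massless Dirac operator, which has no spectral gap. One way to produce a gap is to pattern the sheet with a periodic array of obstacles, called an antidot lattice \cite{Ped}. In the continuum model of \cite{Fur,BTP}, each obstacle is represented by a localized mass term.

Barbaroux, Cornean and Stockmeyer \cite{BCS} proved that such a mass term opens a gap whose half-width is, to leading order, at least the mean of the mass. They apply the Feshbach formula to each Bloch--Floquet fiber. To control it, they bound the free resolvent kernel through Bessel functions, periodize that kernel, use the Hardy--Littlewood--Sobolev inequality, and resum a resolvent expansion. Barbaroux, Cornean and Zalczer \cite{BCZ} extended this scheme to pseudo-differential operators. A different route to a gap, for non-negative piecewise constant masses, is the homogenization theorem of Khrabustovskyi and Lotoreichik \cite{KL}. It allows the obstacles to vary from cell to cell, but its smallness condition contains a logarithm which is absent from \cite{BCS}.

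The purpose of this note is to give a direct proof of the results of \cite{BCS}. As in that paper, we separate the constant Fourier mode from the others. We then test the eigenvalue equation against a vector chosen so that both the kinetic energy and the coupling between the two parts drop out. The one error term left over is handled by a Sobolev inequality, which we prove in a few lines. No Feshbach operator, integral kernel or resolvent expansion is needed.

\subsection{Setting and main results}

Put $\Omega:=(-1/2,1/2]^2$. The shape of an obstacle is a bounded measurable function $\chi:\R^2\to\R$ with compact support in $\Omega$, normalized by
\begin{equation}\label{eq:chi}
\Phi:=\int_\Omega\chi\,d\bx\ge0,\qquad \int_\Omega\chi^2\,d\bx=1.
\end{equation}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $\bsigma=(\sigma_1,\sigma_2)$. These matrices are Hermitian, square to the identity and anticommute with each other. In particular $(\bsigma\cdot\bxi)^2=|\bxi|^2$ for $\bxi\in\R^2$. For $\alpha\in(0,1]$ and $\beta>0$ we study
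\begin{equation}\label{eq:H}
H(\alpha,\beta):=-i\bsigma\cdot\nabla+V\sigma_3,\qquad
V(\bx):=\beta\sum_{\bgamma\in\Z^2}\chi\Big(\frac{\bx-\bgamma}{\alpha}\Big),
\end{equation}
a self-adjoint operator in $L^2(\R^2,\C^2)$ with domain $H^1(\R^2,\C^2)$. We write $\spec$ for the spectrum and $\rho$ for the resolvent set. An interval $[-r,r]$ with $r<0$ is empty.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1]$ and $\beta>0$ satisfy $\alpha\beta<1/8$. Then
\begin{equation}\label{eq:main}
\dist\big(0,\spec H(\alpha,\beta)\big)\ge\alpha^2\beta\,\big(\Phi-128\,\alpha^2\beta^2\big).
\end{equation}
In particular,
\begin{equation}\label{eq:BCS}
\big[-\alpha^2\beta(\Phi-16\alpha\beta),\ \alpha^2\beta(\Phi-16\alpha\beta)\big]\subset\rho(H(\alpha,\beta)).
\end{equation}
\end{theorem}

\noindent{\bf Remark.}
For $\Phi\ne0$ and $\alpha\le1/2$, the inclusion \eqref{eq:BCS} is \cite[Theorem~1.1]{BCS} with the constants $C=16$ and $\delta=1/8$. The error term in \eqref{eq:main} is smaller by one power of $\alpha\beta$. For a lattice of period $L$ and a mass of strength $\mu$, one has $\beta=\mu L/(\hbar v_{\rm F})$ and the unit of energy is $\hbar v_{\rm F}/L$, where $v_{\rm F}$ is the Fermi velocity. Hence, if $\mu\alpha L<\hbar v_{\rm F}/8$, the width of the physical gap satisfies
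\[
E_{\rm g}\ge2\mu\alpha^2\Big(\Phi-128\Big(\frac{\mu\alpha L}{\hbar v_{\rm F}}\Big)^2\Big).
\]

\medskip

The same method applies when $\Phi=0$. With $\hat\chi(\bn):=\int_\Omega e^{-2\pi i\bn\cdot\bx}\chi(\bx)\,d\bx$ for $\bn\in\Z^2$, the relevant quantity is then
\begin{equation}\label{eq:Psi}
\Psi:=\frac1{4\pi^2}\sum_{\bn\ne0}\sum_{\bn'\ne0}\frac{\bn\cdot\bn'}{|\bn|^2|\bn'|^2}\,
\overline{\hat\chi(\bn)}\,\hat\chi(\bn')\,\hat\chi(\bn-\bn').
\end{equation}

\begin{theorem}\label{thm:main2}
Let $\Phi=0$. Then $|\Psi|\le4$, and for $0<\beta\le1/16$,
\begin{equation}\label{eq:main2}
\dist\big(0,\spec H(1,\beta)\big)\ge\beta^3\big(|\Psi|-500\beta\big).
\end{equation}
In particular, if $\Psi\ne0$ and $0<\beta<|\Psi|/1000$, then
\[
\big[-\tfrac12|\Psi|\beta^3,\ \tfrac12|\Psi|\beta^3\big]\subset\rho(H(1,\beta)).
\]
\end{theorem}

Since $\|\chi\|_\infty\ge1$, this gives \cite[Theorem~1.2]{BCS} with $C=|\Psi|/2$ and $\beta_0=|\Psi|/1000$. The constants produced by the proof in \cite{BCS} also depend on $\Psi$.

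Section~\ref{sec:proof} and the appendix contain the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:main2} is proved in Section~\ref{sec:proof2}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We identify $\Omega$ with the torus $\T^2=\R^2/\Z^2$. From now on all integrals and norms $\|\cdot\|_p$ are taken over $\Omega$, and scalar products are linear in the second argument. Since $\Omega$ has area one, $\|\cdot\|_p$ is non-decreasing in $p$. Scaling gives $\|V\|_p=\alpha^{2/p}\beta\|\chi\|_p$, so by \eqref{eq:chi} we have $\Phi\le1$ and
\begin{equation}\label{eq:V}
V_0:=\int V=\alpha^2\beta\Phi,\qquad
\|V\|_{4/3}\le\alpha^{3/2}\beta,\qquad
\|V\|_2=\alpha\beta.
\end{equation}

\subsection{Bloch eigenfunctions and proof of Theorem~\ref{thm:main}}

By the Bloch--Floquet decomposition \cite[Section~XIII.16]{RS}, $H(\alpha,\beta)$ is unitarily equivalent to the direct integral over $\bk\in\Omega$ of the self-adjoint operators
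\[
D_\bk+V\sigma_3,\qquad D_\bk:=\bsigma\cdot(-i\nabla-2\pi\bk),
\]
acting in $L^2(\T^2,\C^2)$ with domain $H^1(\T^2,\C^2)$. This domain is compactly embedded in $L^2$, so each fiber has discrete spectrum. A lower bound on $|E|$ that holds for all eigenvalues $E$ of all fibers is therefore a lower bound on $\dist(0,\spec H(\alpha,\beta))$.

Let $Pf:=\int f$ be the orthogonal projection onto the constant spinors. It commutes with $D_\bk$ and with $\sigma_3$. Fix $\bk\in\Omega$ and an eigenfunction
\begin{equation}\label{eq:ev}
D_\bk u+V\sigma_3u=Eu,\qquad\|u\|_2=1,
\end{equation}
and write
\[
u=c+v,\qquad c:=Pu,\qquad |c|^2+\|v\|_2^2=1.
\]

Our first lemma combines two familiar devices. One is the anticommutation of $\sigma_3$ with the massless Dirac operator \cite[Chapter~5]{T}. The other is the use of a self-adjoint involution to remove off-diagonal blocks from a quadratic form (see, e.g., \cite{GKMV}).

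\begin{lemma}\label{lem:identity}
Every solution of \eqref{eq:ev} satisfies
\[
|E|\ge\Big|V_0|c|^2-\int V|v|^2\Big|.
\]
\end{lemma}

\begin{proof}
The operator $J:=\sigma_3(2P-1)$ is self-adjoint and unitary. It preserves $H^1(\T^2,\C^2)$ and anticommutes with $D_\bk$, so $\re\sps{Ju}{D_\bk u}=0$. Taking the scalar product of \eqref{eq:ev} with $Ju=\sigma_3(c-v)$, we get
\[
E\,\sps{Ju}{u}=\re\sps{c-v}{V(c+v)}=\int V\big(|c|^2-|v|^2\big).
\]
The claim follows because $|\sps{Ju}{u}|\le1$.
\end{proof}

To show that $v$ is small we need one estimate for the free operator. It takes the place of the Hardy--Littlewood--Sobolev bound in \cite{BCS}, where the exponent $4/3$ also appears. We prove it in the next subsection.

\begin{lemma}\label{lem:free}
For all $\bk\in\Omega$ and $f\in H^1(\T^2,\C^2)$,
\[
\|f-Pf\|_4\le2\,\|D_\bk f\|_{4/3}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
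Consider a solution of \eqref{eq:ev}. We may assume $|E|\le\alpha^{3/2}\beta$, since otherwise $|E|$ already exceeds the right side of \eqref{eq:main}. We have $D_\bk u=(E-V\sigma_3)(c+v)$. Hence Lemma~\ref{lem:free}, H\"older's inequality and \eqref{eq:V} give
\begin{align*}
\|v\|_4&\le2\big(|E|+\|V\|_{4/3}\big)|c|+2\big(|E|+\|V\|_2\big)\|v\|_4\\
&\le4\alpha^{3/2}\beta+4\alpha\beta\,\|v\|_4.
\end{align*}
Here $\|v\|_4$ is finite by the same lemma, and $4\alpha\beta<1/2$. Therefore
\begin{equation}\label{eq:v}
\|v\|_4\le8\alpha^{3/2}\beta.
\end{equation}
Inserting $|c|^2=1-\int|v|^2$ in Lemma~\ref{lem:identity}, we obtain
\[
|E|\ge V_0-\int(V_0+V)|v|^2\ge V_0-2\|V\|_2\|v\|_4^2\ge\alpha^2\beta\Phi-128\,\alpha^4\beta^3.
\]
This proves \eqref{eq:main}. The inclusion \eqref{eq:BCS}, endpoints included, follows from the strict inequality $128\,\alpha^2\beta^2<16\,\alpha\beta$.
\end{proof}

\subsection{Analysis of the free fiber operator}

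For $\bn\in\Z^2$ we write $e_\bn(\bx):=e^{2\pi i\bn\cdot\bx}$ and $|\bn|_\infty:=\max(|n_1|,|n_2|)$.

\begin{proof}[Proof of Lemma~\ref{lem:free}]
By density in $H^1$ and Fatou's lemma, we may assume that $f=\sum_\bn f_\bn e_\bn$ is a finite sum. The operator $D_\bk$ multiplies $f_\bn\in\C^2$ by $\bsigma\cdot\bxi_\bn$, where $\bxi_\bn:=2\pi(\bn-\bk)$. For $\bn\ne0$ we have
\[
|\bxi_\bn|\ge2\pi\big(|\bn|_\infty-\tfrac12\big)\ge\pi|\bn|_\infty.
\]
Set
\[
N:=\Big(\sum_{\bn\ne0}|\bxi_\bn|\,|f_\bn|^2\Big)^{1/2},\qquad
g:=\sum_{\bn\ne0}\frac{\bsigma\cdot\bxi_\bn}{|\bxi_\bn|}\,f_\bn\,e_\bn.
\]
The Fourier coefficients of $g$ have the same lengths as those of $f-Pf$. Since $4\sqrt2/\pi<2$, Lemma~\ref{lem:sobolev} shows that both $\|g\|_4$ and $\|f-Pf\|_4$ are at most $\sqrt2\,N$. Now
\[
N^2=\sps{g}{D_\bk f}\le\|g\|_4\|D_\bk f\|_{4/3}\le\sqrt2\,N\,\|D_\bk f\|_{4/3},
\]
and so $\|f-Pf\|_4\le\sqrt2\,N\le2\|D_\bk f\|_{4/3}$.
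\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:proof2}

Here $\alpha=1$ and $\Phi=0$, so $V=\beta\chi$ on $\Omega$ and Lemma~\ref{lem:identity} reads
\begin{equation}\label{eq:zero-mean}
|E|\ge\beta\,\Big|\int\chi|v|^2\Big|.
\end{equation}
The term that was an error in Section~\ref{sec:proof} now creates the gap. To evaluate it, we only need $v$ to first order in $\beta$.

Let $\phi\in H^2(\T^2)$ be the real solution of $-\Delta\phi=\chi$ with mean zero. For $a\in\C^2$ put $w_a:=D_0(\phi a)=-i(\bsigma\cdot\nabla\phi)a$. Since $D_0^2=-\Delta$, we have
\begin{equation}\label{eq:w}
Pw_a=0,\qquad D_0w_a=\chi a,\qquad |w_a|=|\nabla\phi|\,|a|.
\end{equation}

\begin{lemma}\label{lem:Psi}
We have $\Psi=\int\chi|\nabla\phi|^2$. Moreover, $\|\nabla\phi\|_4\le2$ and $|\Psi|\le4$.
\end{lemma}

\begin{proof}
The Fourier coefficients of $\nabla\phi$ are $i\bn\hat\chi(\bn)/(2\pi|\bn|^2)$ for $\bn\ne0$, and those of $\chi\nabla\phi\in L^2$ are obtained from them by convolution with $\hat\chi$. Parseval's identity thus turns $\sps{\nabla\phi}{\chi\nabla\phi}$ into \eqref{eq:Psi}. Lemma~\ref{lem:free}, applied with $\bk=0$ to $w_a$ with $|a|=1$, gives $\|\nabla\phi\|_4\le2\|\chi\|_{4/3}\le2$. Finally, $|\Psi|\le\|\chi\|_2\|\nabla\phi\|_4^2\le4$.
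\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Consider a solution of \eqref{eq:ev}. Since $|\Psi|\beta^3\le\beta^2$, we may assume $|E|\le\beta^2$. Then \eqref{eq:v} applies and gives
\[
\|v\|_4\le8\beta,\qquad |c|\ge|c|^2\ge1-64\beta^2\ge\tfrac34.
\]
Integrating \eqref{eq:ev} over $\Omega$ yields $2\pi(\bsigma\cdot\bk)c=\beta\sigma_3\int\chi v-Ec$. The right side has length at most $9\beta^2$, so $2\pi|\bk|\le12\beta^2$.

Let $w:=w_a$ with $a=-\beta\sigma_3c$, so that $\|w\|_4\le2\beta$. By \eqref{eq:ev} and \eqref{eq:w},
\[
D_0(u-w)=(E+2\pi\bsigma\cdot\bk)u-\beta\chi\sigma_3v.
\]
Lemma~\ref{lem:free} for $D_0$ and H\"older's inequality give $\|v-w\|_4\le2(13\beta^2+8\beta^2)=42\beta^2$. Consequently
\[
\Big|\int\chi\big(|v|^2-|w|^2\big)\Big|\le\|\chi\|_2\,\|v-w\|_4\big(\|v\|_4+\|w\|_4\big)\le420\beta^3.
\]
By \eqref{eq:w} and Lemma~\ref{lem:Psi}, $\int\chi|w|^2=\beta^2|c|^2\Psi$. It now follows from \eqref{eq:zero-mean} that
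\[
|E|\ge\beta^3(1-64\beta^2)|\Psi|-420\beta^4\ge\beta^3\big(|\Psi|-500\beta\big),
\]
where we used $64\beta^2|\Psi|\le16\beta$. This proves \eqref{eq:main2}. If $0<\beta<|\Psi|/1000$, then $\beta<1/16$ and $|\Psi|-500\beta>|\Psi|/2$, which gives the last assertion.
\end{proof}

\appendix

\section{A Sobolev inequality for Fourier series}

The next lemma is the classical embedding $H^{1/2}(\T^2)\subset L^4(\T^2)$; see \cite{BO} for the general periodic case. We include a direct proof, which also supplies the constant.

\begin{lemma}\label{lem:sobolev}
Let $g=\sum_{\bn\ne0}g_\bn e_\bn$ be a finite sum with $g_\bn\in\C^2$. Then
\[
\|g\|_4^2\le4\sqrt2\,S,\qquad\text{where } S:=\sum_{\bn\ne0}|\bn|_\infty|g_\bn|^2.
\]
\end{lemma}

\begin{proof}
In the expansion of $|g|^2$, the terms indexed by $(\bn,\bn')$ and $(\bn',\bn)$ are complex conjugates. Hence
\[
|g|^2=\re\sum_{\bn\ne0}\overline{e_\bn}\sum_{|\bn'|_\infty\ge|\bn|_\infty}\theta_{\bn\bn'}\,\sps{g_\bn}{g_{\bn'}}_{\C^2}\,e_{\bn'},
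\]
where $\theta_{\bn\bn'}=1$ if $|\bn'|_\infty=|\bn|_\infty$ and $\theta_{\bn\bn'}=2$ otherwise. Put $T_\bn:=\sum_{|\bn'|_\infty\ge|\bn|_\infty}|g_{\bn'}|^2$. By Parseval's identity, the inner sum has $L^2$ norm at most $2|g_\bn|T_\bn^{1/2}$. The triangle and Cauchy--Schwarz inequalities then give
\[
\|g\|_4^2=\big\||g|^2\big\|_2\le2\sum_{\bn\ne0}|g_\bn|\,T_\bn^{1/2}
\le2\,S^{1/2}\Big(\sum_{\bn\ne0}\frac{T_\bn}{|\bn|_\infty}\Big)^{1/2}.
\]
For each integer $r\ge1$ there are exactly $8r$ lattice points with $|\bn|_\infty=r$. Therefore
\[
\sum_{\bn\ne0}\frac{T_\bn}{|\bn|_\infty}
=\sum_{\bn'\ne0}|g_{\bn'}|^2\sum_{0<|\bn|_\infty\le|\bn'|_\infty}\frac1{|\bn|_\infty}=8S.\qedhere
\]
\end{proof}

\end{document}
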